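\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\pd}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The Optimal Constant in Lu's Inequality]{The Optimal Constant in Lu's Inequality and A Schwarz-Pick Lemma for Bergman Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

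\begin{abstract}
Lu Qi-Keng proved in 1958 that the Bergman metric of a bounded domain $\Omega\subset\CC^n$ dominates its Carath\'eodory metric. We show that on pseudoconvex domains the optimal constant in this inequality is $\sqrt2$, in every dimension. More generally, a holomorphic map $f:\Omega\to\BB^m$ pulls the Bergman metric of $\BB^m$ back to a form of trace at most $m$. For $m=n$, equality at one point means that $f$ is a biholomorphism onto the complement of a closed pluripolar set. We also prove a global form of the inequality: the kernel $(1-\inner{f(z),f(w)})^2K_\Omega(z,w)$ is positive semidefinite, even in the presence of a plurisubharmonic weight.
\end{abstract}

\maketitle

\section{Introduction}

The Bergman metric and the Carath\'eodory metric are two classical biholomorphic invariants. Let $\Omega\subset\CC^n$ be a bounded domain and $\varphi\not\equiv-\infty$ a plurisubharmonic function on $\Omega$. We write $K_\Omega(z,w;e^{-\varphi})$ for the reproducing kernel of the Hilbert space
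\begin{equation*}
A^2(\Omega;e^{-\varphi})=\calO(\Omega)\cap L^2(\Omega;e^{-\varphi}d\lambda).
\end{equation*}
The weight is omitted if $\varphi=0$, and $K_\Omega(z)=K_\Omega(z,z)$. The \textit{Bergman metric} has K\"ahler form $\omega_\Omega=i\pd\db\log K_\Omega$ and length function
\begin{equation*}
B_\Omega(z;X)=\Big(\sum_{j,k}\frac{\pd^2\log K_\Omega}{\pd z_j\pd\bar z_k}(z)X_j\overline{X_k}\Big)^{1/2},\quad X\in\CC^n.
\end{equation*}
With $\DD$ the unit disc and $Xf=\sum X_j\pd f/\pd z_j$, the \textit{Carath\'eodory metric} is
\begin{equation*}
C_\Omega(z;X)=\sup\{|Xf(z)|: f\in\calO(\Omega,\DD),\ f(z)=0\}.
\end{equation*}

A theorem of Lu \cite{Lu58}, found again by Burbea \cite{Burbea} and Hahn \cite{Hahn}, states that
\begin{equation}\label{Eq:Lu}
B_\Omega\geq C_\Omega.
\end{equation}
In other words, the \textit{Lu constant} $L(\Omega)=\sup C_\Omega/B_\Omega$ is at most $1$. We refer to \cite{CheungWong,DWW} for the role of this invariant in uniformization problems. It equals $1/\sqrt{n+1}$ for the unit ball $\BB^n$ and $1/\sqrt2$ for the polydisc.

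If $n\geq2$ and all bounded domains are allowed, then \eqref{Eq:Lu} cannot be improved. To see this, consider the Reinhardt domain
\begin{equation*}
\Omega=\big(\DD\times\varepsilon\DD^{n-1}\big)\cup\big(\{1-\varepsilon<|z_1|<1\}\times\DD^{n-1}\big)
\end{equation*}
and $X=(1,0,\cdots,0)$. Then $C_\Omega(0;X)=1$, whereas $B_\Omega(0;X)^2=\lambda(\Omega)/\int_\Omega|z_1|^2d\lambda$ tends to $1$ as $\varepsilon\to0$. These domains are not pseudoconvex, so the following problem remains:
\medskip
\begin{center}\itshape
what is the optimal constant in \eqref{Eq:Lu} on pseudoconvex domains?
\end{center}
\medskip
The Bergman metric is not monotone under inclusion, so one cannot simply compare $\Omega$ with a model. To our knowledge, no constant greater than $1$ was known for this class. Our first result solves the problem.

\begin{theorem}\label{Thm:Lu}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain. Then
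\begin{equation}\label{Eq:Sharp}
B_\Omega(z;X)\geq\sqrt2\,C_\Omega(z;X),\quad z\in\Omega,\ X\in\CC^n,
\end{equation}
and the constant $\sqrt2$ is optimal for every $n$. If $n=1$, then equality holds for some $z$ and some $X\neq0$ if and only if $\Omega$ is biholomorphic to $\DD\setminus E$, where $E\subset\DD$ is a relatively closed, possibly empty, polar set.
\end{theorem}

The inequality \eqref{Eq:Sharp} says that holomorphic maps from $\Omega$ to $\DD$ do not increase the Bergman metric. It is the case $m=1$ of the following Schwarz lemma.

\begin{theorem}\label{Thm:Trace}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain and $f:\Omega\to\BB^m$ a holomorphic map. Then
\begin{equation}\label{Eq:Trace}
\tr_{\omega_\Omega}f^*\omega_{\BB^m}\leq m.
\end{equation}
If $m=n$, then equality holds at some point if and only if $f$ is a biholomorphism onto $\BB^n\setminus E$, where $E\subset\BB^n$ is a relatively closed, possibly empty, pluripolar set.
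\end{theorem}

The projection $\BB^m\times\DD^{n-m}\to\BB^m$ shows that \eqref{Eq:Trace} is sharp for every $m\leq n$. Applying the arithmetic-geometric mean inequality to the eigenvalues of $f^*\omega_{\BB^n}$, we also get a sharp comparison of volumes.

\begin{corollary}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain. Every holomorphic map $f:\Omega\to\BB^n$ satisfies $f^*\omega_{\BB^n}^n\leq\omega_\Omega^n$. Equality holds at some point if and only if $f$ is a biholomorphism onto the complement of a relatively closed pluripolar set.
\end{corollary}

Our method comes from Xu's recent work \cite{Xu26} on the equality case of the optimal $L^2$ extension theorem on $\BB^n$. Xu uses Guan's concavity theorem \cite{Guan19} to pass from an equality at one point to equalities on all sublevel sets. He then performs the optimal extension in two steps, from the point to a disc and from the disc to the ball. The two constants multiply to the optimal one, so the equality is inherited by every disc. We run this argument on $\Omega$, with the sublevel sets of $|f|$ in place of balls and the curves $f^{-1}(\CC\xi)$ in place of discs. The concavity already gives \eqref{Eq:Trace}. In the equality case the curves have unknown topology, and Xu's mechanism shows that the branch through the given point is a disc less a polar set. A Forelli-type argument then assembles the inverse of $f$.

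The model for such one-point rigidity is Suita's conjecture \cite{Suita}, solved by B{\l}ocki \cite{Blocki13} and Guan-Zhou \cite{GuanZhou15}. B{\l}ocki-Zwonek \cite{BZ} extended Suita's inequality to higher dimensions, and Wang \cite{Wang26} has recently determined its equality case on convex domains; see also Dong-Treuer-Zhang \cite{DTZ}. Those results concern the value of the Bergman kernel. Theorem \ref{Thm:Trace} concerns the Bergman metric, and it requires neither convexity nor boundary regularity.

Next, we turn to a global form of \eqref{Eq:Sharp}. Recall that a kernel $L(z,w)$ is \textit{positive semidefinite} if all the matrices $(L(z_i,z_j))_{1\leq i,j\leq N}$ are. For $f\in\calO(\Omega,\DD)$, multiplication by $f$ is a contraction of the Bergman space. Hence $(1-f(z)\overline{f(w)})K_\Omega(z,w)$ is positive semidefinite, and \eqref{Eq:Lu} is the infinitesimal version of this fact. We show that pseudoconvexity allows a second factor.

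\begin{theorem}\label{Thm:Kernel}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain and $\varphi\not\equiv-\infty$ a plurisubharmonic function on $\Omega$. For any holomorphic maps $f:\Omega\to\BB^m$ and $h:\Omega\to\BB^l$, the kernel
\begin{equation*}
\big(1-\inner{f(z),f(w)}\big)\big(1-\inner{h(z),h(w)}\big)K_\Omega(z,w;e^{-\varphi})
\end{equation*}
is positive semidefinite.
\end{theorem}

In particular, $K_\Omega(z,w)/K_\DD(f(z),f(w))$ is positive semidefinite for every $f\in\calO(\Omega,\DD)$. In the language of Agler \cite{Agler}, the adjoint of multiplication by $f$ is a $2$-hypercontraction. A third factor is impossible, as the identity map of $\DD$ shows. The closest result known to us is due to Hedenmalm-Jakobsson-Shimorin \cite{HJS}, who described the structure of $(1-z\bar w)^2K_\DD(z,w;e^{-\varphi})$ for weights of the opposite curvature sign.

Theorem \ref{Thm:Kernel} yields an off-diagonal estimate, which is an equality on the unweighted disc, and a splitting theorem. Let $c_\Omega$ be the Carath\'eodory distance, normalized by $\tanh c_\Omega(z,w)=\sup\{|f(z)|:f\in\calO(\Omega,\DD),\ f(w)=0\}$.

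\begin{corollary}\label{Cor:Kernel}
Let $\Omega$ and $\varphi$ be as in Theorem \ref{Thm:Kernel}.
\begin{enumerate}
\item The kernel $K=K_\Omega(\cdot,\cdot;e^{-\varphi})$ satisfies
\begin{equation*}
|K(z,w)|\leq\frac{\sqrt{K(z,z)K(w,w)}}{\cosh^2c_\Omega(z,w)},\quad z,w\in\Omega.
\end{equation*}
\item Assume that $\omega_\Omega$ is complete. If $f\in\calO(\Omega,\DD)$ gives equality in \eqref{Eq:Trace} on a nonempty open set, then $\Omega$ is biholomorphic to $\DD\times f^{-1}(0)$, with $f$ corresponding to the first projection.
\end{enumerate}
\end{corollary}

For $m<n$, we do not classify the maps giving equality in \eqref{Eq:Trace} at a single point.

Finally, we consider the $p$-Bergman theory of Chen-Zhang \cite{ChenZhang}. Let $\|\cdot\|_p$ be the $L^p$ (quasi-)norm on $\Omega$, and let $m_p(z)$ be the infimum of $\|g\|_p$ over all $g\in\calO(\Omega)$ with $g(z)=1$. The \textit{$p$-Bergman metric} is
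\begin{equation*}
B_{\Omega,p}(z;X)=m_p(z)\cdot\sup\{|Xg(z)|:g\in\calO(\Omega),\ g(z)=0,\ \|g\|_p\leq1\}.
\end{equation*}
Bergman's classical extremal formula says that $B_{\Omega,2}=B_\Omega$, and Chen-Zhang extended \eqref{Eq:Lu} to $B_{\Omega,p}\geq C_\Omega$. We obtain the optimal constant for $p\leq2$.

\begin{theorem}\label{Thm:p}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain and $0<p\leq2$. Then
\begin{equation*}
B_{\Omega,p}\geq\Big(1+\frac p2\Big)^{1/p}C_\Omega,
\end{equation*}
and the constant is optimal for every $n$.
\end{theorem}

Section \ref{Sec2} collects the tools. Theorems \ref{Thm:Lu} and \ref{Thm:Trace} are proved in Section \ref{Sec3}, Theorem \ref{Thm:Kernel} and its corollary in Section \ref{Sec4}, and Theorem \ref{Thm:p} in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

\subsection{Optimal $L^2$ Extension \& Suita's Inequality}

For a form $F=g\,dz_1\wedge\cdots\wedge dz_d$ of top degree on a complex manifold, $|F|^2$ denotes the measure $|g|^2d\lambda$, which is independent of the coordinates. We use the following case of \cite[Theorem 2.2]{GuanZhou15}. It corresponds to the gain $c(t)=(1-e^t)^Ne^t$, whose admissibility is checked in \cite[Section 2.1]{Xu26}.

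\begin{theorem}[Guan-Zhou]\label{Thm:Ext}
Let $M$ be a Stein manifold of dimension $d$ and $w:M\to\CC^k$ a holomorphic map of rank $k$ along $S=w^{-1}(0)$. Let $\rho$ be a smooth plurisubharmonic function on $M$ with $\psi:=k\log|w|^2+\rho<0$, and let $N\geq0$ be an integer. For any holomorphic $(d-k)$-form $\eta$ on $S$ with $\int_Se^{-\rho}|\eta|^2<+\infty$, there is a holomorphic $d$-form $F$ on $M$ such that $F=\eta\wedge dw_1\wedge\cdots\wedge dw_k$ along $S$ and
\begin{equation*}
\int_M(1-e^\psi)^N|F|^2\leq\frac{\pi^k}{k!\,(N+1)}\int_Se^{-\rho}|\eta|^2.
\end{equation*}
\end{theorem}

Let $\Sigma$ be an open Riemann surface with Green function $G_\Sigma<0$, and let $u$ be a local coordinate centered at $z_0$. Suita's inequality, proved in this generality by Guan-Zhou (see \cite{GuanZhou15}), reads
\begin{equation}\label{Eq:Suita}
\exp\Big(2\lim_{z\to z_0}\big(G_\Sigma(z,z_0)-\log|u(z)|\big)\Big)\leq\pi K_\Sigma(z_0).
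\end{equation}
Here $1/K_\Sigma(z_0)$ is the minimum of $\int_\Sigma|\eta|^2$ over holomorphic $1$-forms with $\eta(z_0)=du(z_0)$. The next lemma goes back to Suita \cite{Suita}. We include a short proof.

\begin{lemma}\label{Lemma:Disc}
Let $\Sigma$ be a connected open Riemann surface and $u:\Sigma\to\DD$ a holomorphic function with $u(z_0)=0$ and $du(z_0)\neq0$. Assume that $\int_\Sigma|du|^2=\pi$, and that $du$ has the least norm among holomorphic $1$-forms equal to $du$ at $z_0$. Then $u$ is a biholomorphism onto $\DD\setminus P$ for a relatively closed polar set $P$.
\end{lemma}

\begin{proof}
Let $D=u(\Sigma)$. Then $G_\Sigma(\cdot,z_0)\geq G_D(u,0)\geq\log|u|$. In the coordinate $u$ we have $\pi K_\Sigma(z_0)=1$. By \eqref{Eq:Suita}, the non-negative harmonic function $G_D(t,0)-\log|t|$ on $D$ vanishes at $0$, hence everywhere. Thus all points of $P=\DD\cap\pd D$ are irregular boundary points of $D$, and $P$ is polar by Kellogg's theorem. Since $\DD\setminus P$ is connected, $D=\DD\setminus P$. Now $\lambda(D)=\pi=\int_\Sigma|du|^2$, so almost every point of $D$ has exactly one preimage. As $u$ is open, it is injective.
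\end{proof}

\subsection{Minimal $L^2$ Integrals}\label{Sec:Min}

Let $\Omega$ be a bounded pseudoconvex domain, $\varphi$ a plurisubharmonic function on $\Omega$, and $z_0\in\Omega$. For an open set $U$ with $z_0\in U\subset\Omega$, put
\begin{equation*}
I(U)=\inf\Big\{\int_U|g|^2e^{-\varphi}d\lambda:g\in\calO(U),\ g(z_0)=1\Big\}.
\end{equation*}
Assume that $I(\Omega)<+\infty$. Each infimum is then attained by a unique function, which we call the \textit{minimizer on $U$}. Let $F_0$ be the minimizer on $\Omega$, and consider the probability measure
\begin{equation}\label{Eq:mu}
\mu=I(\Omega)^{-1}|F_0|^2e^{-\varphi}d\lambda.
\end{equation}

\begin{theorem}[{Guan \cite[Proposition 4.1]{Guan19}; see also \cite{GuanMi} and \cite[Section 2.2]{Xu26}}]
Let $\psi<0$ be a plurisubharmonic function on $\Omega$ such that $e^{-\psi}$ is not integrable near $z_0$. Then $s\mapsto I(\{\psi<\log s\})$ is concave on $(0,1]$.
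\end{theorem}

Since this concave function is non-negative, it follows that
\begin{equation}\label{Eq:Mass}
\mu(\{\psi<\log s\})\geq\frac{I(\{\psi<\log s\})}{I(\Omega)}\geq s,\quad 0<s\leq1.
\end{equation}
For sublevel sets of the pluricomplex Green function, estimates of this kind are due to B{\l}ocki \cite{Blocki14}. We apply \eqref{Eq:Mass} to functions whose poles need not be isolated.

\begin{lemma}\label{Lemma:Moment}
Let $f:\Omega\to\BB^m$ be holomorphic with $f(z_0)=0$, and let $p>0$. Then
\begin{equation*}
\int_\Omega|f|^pd\mu\leq\frac{2m}{2m+p}.
\end{equation*}
If equality holds, then for every $0<r\leq1$ we have $\mu(\{|f|<r\})=r^{2m}$, and $F_0$ restricts to the minimizer on $\{|f|<r\}$.
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$. Every component of $Z=f^{-1}(0)$ has codimension at most $m$. Near a regular point of $Z$ we have $|f|\leq C\operatorname{dist}(\cdot,Z)$, so $|f|^{-2m}$ is not integrable there. Every neighborhood of $z_0$ contains such points. Hence \eqref{Eq:Mass} applies to $\psi=2m\log|f|$ and gives $\mu(\{|f|<r\})\geq r^{2m}$. Therefore,
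\begin{equation*}
\int_\Omega|f|^pd\mu=\int_0^1pr^{p-1}\big(1-\mu(\{|f|<r\})\big)dr\leq\int_0^1pr^{p-1}(1-r^{2m})dr=\frac{2m}{2m+p}.
\end{equation*}
In the case of equality, $\mu(\{|f|<r\})=r^{2m}$ for almost every $r$, and by monotonicity for every $r$. Both inequalities in \eqref{Eq:Mass} are then equalities, which proves the last assertion.
\end{proof}

The last assertion is the rigidity of minimizers found by Xu-Zhou \cite{XuZhou24}, in a situation where it is immediate.

\subsection{Pseudoconcave Sets \& An Inversion Lemma}

\begin{theorem}[{Sadullaev \cite{Sadullaev}; see also \cite{PZ}}]\label{Thm:Sad}
Let $U\subset\CC^{n-1}$ be a polydisc and $\Delta\subset\CC$ a disc. Let $E$ be a relatively closed subset of $U\times\Delta$ whose closure does not meet $U\times\pd\Delta$, and assume that $(U\times\Delta)\setminus E$ is pseudoconvex. If $\{t:(w',t)\in E\}$ is polar for every $w'\in U$, then $E$ is pluripolar.
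\end{theorem}

We also need a version for measures of the real-variable lemma in \cite[Section 2.3]{Xu26}.

\begin{lemma}\label{Lemma:Abel}
Let $\nu$ be a complex Radon measure on $[0,1)$ and $N\geq1$ an integer. If $\int_{[0,x)}(x-s)^Nd\nu(s)=0$ for all $0<x<1$, then $\nu=0$.
\end{lemma}

\begin{proof}
The function $x\mapsto\int\max\{x-s,0\}^Nd\nu(s)$ vanishes on $(-\infty,1)$, and its distributional derivative of order $N+1$ is $N!\,\nu$.
\end{proof}

\subsection{The Morrey-Kohn-H\"ormander Identity}\label{Sec:MKH}

Let $\Omega$ be a smoothly bounded pseudoconvex domain, with a defining function $\rho$ such that $|d\rho|=1$ on $\pd\Omega$, and let $\varphi\in C^\infty(\overline\Omega)$. Norms and the adjoint $\db^*$ are taken with respect to $e^{-\varphi}d\lambda$. We recall three facts from \cite[Chapter II]{Hormander}.

First, a $(0,1)$-form $\alpha=\sum\alpha_jd\bar z_j\in C^1(\overline\Omega)\cap\Dom\db^*$ satisfies $\sum\alpha_j\pd\rho/\pd z_j=0$ on $\pd\Omega$, and
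\begin{equation}\label{Eq:MKH}
\begin{split}
\|\db^*\alpha\|^2+\|\db\alpha\|^2={}&\sum_{j,k}\int_\Omega\Big(\Big|\frac{\pd\alpha_j}{\pd\bar z_k}\Big|^2+\varphi_{j\bar k}\alpha_j\overline{\alpha_k}\Big)e^{-\varphi}d\lambda\\
&+\sum_{j,k}\int_{\pd\Omega}\rho_{j\bar k}\alpha_j\overline{\alpha_k}e^{-\varphi}dS.
\end{split}
\end{equation}
Second, such forms are dense in $\Dom\db\cap\Dom\db^*$ for the graph norm. Third, $\db$ has closed range on functions, so the range of $\db^*$ is the orthogonal complement of $A^2(\Omega;e^{-\varphi})$.

Note also that $\Dom\db^*$ is preserved by multiplication by $\chi\in C^\infty(\overline\Omega)$, with
\begin{equation}\label{Eq:Leibniz}
\db^*(\chi\alpha)=\chi\,\db^*\alpha-\sum_j\frac{\pd\chi}{\pd z_j}\alpha_j.
\end{equation}

\section{Proofs of Theorems \ref{Thm:Lu} and \ref{Thm:Trace}}\label{Sec3}

Fix $z_0\in\Omega$. We use the notation of Section \ref{Sec:Min} with $\varphi=0$. The automorphisms of $\BB^m$ preserve $\omega_{\BB^m}$, so we may assume that $f(z_0)=0$. Let
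\begin{equation*}
|df_j|=\sup_{X\neq0}\frac{|Xf_j(z_0)|}{B_\Omega(z_0;X)}.
\end{equation*}
As in the classical proof of \eqref{Eq:Lu}, we insert the function $f_jF_0$ into the extremal formula $B_\Omega=B_{\Omega,2}$. This gives $|df_j|^2\leq\int_\Omega|f_j|^2d\mu$. By Lemma \ref{Lemma:Moment},
\begin{equation}\label{Eq:Chain}
\sum_{j=1}^m|df_j|^2\leq\int_\Omega|f|^2d\mu\leq\frac m{m+1}.
\end{equation}
Since $B_{\BB^m}(0;Y)^2=(m+1)|Y|^2$, the trace in \eqref{Eq:Trace} at $z_0$ is $(m+1)\sum|df_j|^2$. This proves \eqref{Eq:Trace}.

From now on, let $m=n$. Closed pluripolar sets are removable for $L^2$ holomorphic functions. Hence a biholomorphism onto the complement of such a set satisfies $f^*\omega_{\BB^n}=\omega_\Omega$, and \eqref{Eq:Trace} is an equality everywhere.

Conversely, assume that equality holds at $z_0$. Then both inequalities in \eqref{Eq:Chain} are equalities. We proceed through four lemmas. Write
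\begin{equation*}
\Omega_r=\{|f|<r\}\quad\text{and}\quad\Theta=df_1\wedge\cdots\wedge df_n=J_f\,dz_1\wedge\cdots\wedge dz_n.
\end{equation*}

\begin{lemma}\label{Lemma1}
For small $r>0$, $f$ maps $\Omega_r$ biholomorphically onto $r\BB^n$. For every $0<r\leq1$, the set $\Omega_r$ is connected, $\Theta$ is the unique holomorphic $n$-form of least norm on $\Omega_r$ with value $\Theta(z_0)$ at $z_0$, and
\begin{equation}\label{Eq:Theta}
\int_{\Omega_r}|\Theta|^2=\frac{\pi^n}{n!}r^{2n}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $J_f(z_0)=0$. After a unitary transformation of $\BB^n$, we have $df_n(z_0)=0$. Applying \eqref{Eq:Chain} to $(f_1,\cdots,f_{n-1})$, we get $\sum|df_j|^2\leq(n-1)/n$, which is trivial for $n=1$. This contradicts $\sum|df_j|^2=n/(n+1)$. Thus $J_f(z_0)\neq0$.

By Lemma \ref{Lemma:Moment}, $\mu(\Omega_r)=r^{2n}$, and $F_0$ is the minimizer on every $\Omega_r$. A minimizer vanishes on the components not containing $z_0$, whereas $F_0$ vanishes on no open set. Hence $\Omega_r$ is connected.

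Let $R$ be greater than the diameter of $\Omega$. We apply \eqref{Eq:Mass} to the function $\psi=2n\log\max\{|f|,|z-z_0|/R\}$ and obtain
\begin{equation*}
\mu\big(\Omega_r\cap\{|z-z_0|<Rr\}\big)\geq r^{2n}=\mu(\Omega_r).
\end{equation*}
So the open set $\Omega_r\cap\{|z-z_0|>Rr\}$ has $\mu$-measure zero, and it must be empty. The first assertion now follows from the inverse function theorem.

For small $r$, a change of variables shows that the minimizer on $\Omega_r$ is $J_f/J_f(z_0)$. By the identity theorem, $F_0=J_f/J_f(z_0)$ on $\Omega$. This gives the minimal property of $\Theta$ for every $r$. The left side of \eqref{Eq:Theta} is proportional to $\mu(\Omega_r)=r^{2n}$, and the factor is found by taking $r$ small.
\end{proof}

If $n=1$, then Lemmas \ref{Lemma1} and \ref{Lemma:Disc} finish the proof. Assume that $n\geq2$. For a unit vector $\xi\in\CC^n$, consider the slice
\begin{equation*}
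S=f^{-1}(\CC\xi),\quad S_r=S\cap\Omega_r,\quad u=\inner{f,\xi}|_S.
\end{equation*}
We call $\xi$ \textit{regular} if $f$ is transversal to the line $\CC\xi$. By Lemma \ref{Lemma1}, $f^{-1}(0)=\{z_0\}$ and $J_f(z_0)\neq0$. Sard's theorem for the induced map $\Omega\setminus\{z_0\}\to\mathbb{P}^{n-1}$ therefore shows that almost every $\xi$ is regular. For such $\xi$, the slice $S$ is a smooth curve, possibly disconnected, and the only zero of $u$ is a simple zero at $z_0$. Let $\Sigma$ be the component of $S$ through $z_0$.

The next two lemmas adapt \cite[Lemmas 3.2--3.4]{Xu26} to these curves.

\begin{lemma}\label{Lemma2}
Let $\xi$ be regular and $0<r\leq1$. Among holomorphic $1$-forms $\eta$ on $S_r$ with $\eta(z_0)=du(z_0)$, the integral
\begin{equation*}
N_r(\eta)=\int_{S_r}(r^2-|u|^2)^{n-1}|\eta|^2
\end{equation*}
is minimized by $du$, and $N_r(du)=\pi r^{2n}/n$. Moreover, $du=0$ on $S\setminus\Sigma$.
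\end{lemma}

\begin{proof}
We may assume that $\xi=(1,0,\cdots,0)$. Let $\eta$ be a competitor with $N_r(\eta)<+\infty$. We apply Theorem \ref{Thm:Ext} on $\Omega_r$ with
\begin{equation*}
w=(f_2,\cdots,f_n),\quad\rho=-(n-1)\log(r^2-|f_1|^2),\quad N=0.
\end{equation*}
It gives a holomorphic $n$-form $F$ with $F=\eta\wedge df_2\wedge\cdots\wedge df_n$ along $S_r$. In particular, $F(z_0)=\Theta(z_0)$. Together with Lemma \ref{Lemma1}, the estimate for $F$ reads
\begin{equation}\label{Eq:TwoStep}
\frac{\pi^n}{n!}r^{2n}\leq\int_{\Omega_r}|F|^2\leq\frac{\pi^{n-1}}{(n-1)!}N_r(\eta).
\end{equation}
Hence $N_r(\eta)\geq\pi r^{2n}/n$ for every competitor.

Next, we apply Theorem \ref{Thm:Ext} on the component of $S_r$ through $z_0$, with $w=u$, $\rho=-2\log r$ and $N=n-1$. Extending the resulting form by zero to the other components, we get a competitor $\eta_r$ with $N_r(\eta_r)\leq\pi r^{2n}/n$. For $\eta=\eta_r$, both inequalities in \eqref{Eq:TwoStep} are equalities. The uniqueness in Lemma \ref{Lemma1} gives $F=\Theta$, and so $\eta_r=du$. The case $r=1$ yields the last assertion.
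\end{proof}

\begin{lemma}\label{Lemma3}
If $\xi$ is regular, then $u$ maps $\Sigma$ biholomorphically onto $\DD\setminus P_\xi$, where $P_\xi$ is a relatively closed polar set.
\end{lemma}

\begin{proof}
Let $\nu$ be the image of the measure $|du|^2$ under $|u|^2:\Sigma\to[0,1)$. It is locally finite because $N_1(du)<+\infty$. By Lemma \ref{Lemma2},
\begin{equation*}
\int_{[0,x)}(x-s)^{n-1}d\nu(s)=\frac{\pi x^n}n=\pi\int_0^x(x-s)^{n-1}ds,\quad0<x<1.
\end{equation*}
Lemma \ref{Lemma:Abel} gives $\nu=\pi\,ds$. Thus $\int_\Sigma|du|^2=\pi$.

Let $\eta$ be a square integrable holomorphic $1$-form on $\Sigma$ with $\eta(z_0)=0$, extended by zero to $S$. Since $N_r(du+c\eta)\geq N_r(du)$ for all $c\in\CC$, we have
\begin{equation*}
\int_{S_r}(r^2-|u|^2)^{n-1}\eta\wedge\overline{du}=0,\quad0<r\leq1.
\end{equation*}
By Lemma \ref{Lemma:Abel}, the image of the finite complex measure $\eta\wedge\overline{du}$ under $|u|^2$ vanishes. In particular, $\int_\Sigma\eta\wedge\overline{du}=0$. So $du$ has the minimal property required in Lemma \ref{Lemma:Disc}, and that lemma applies.
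\end{proof}

It remains to pass from the slices to the whole domain. As in Forelli's theorem \cite{Forelli} and \cite[Section 4]{Xu26}, we use homogeneous expansions.

\begin{lemma}
The map $f$ is a biholomorphism onto its image, and $E=\BB^n\setminus f(\Omega)$ is pluripolar.
\end{lemma}

\begin{proof}
Let $g=\sum_{d\geq0}g_d$ be the expansion into homogeneous polynomial maps of the local inverse of $f$ at $0$. Put $M=\sup_\Omega|z|$. For regular $\xi$, the map $u^{-1}:\DD\setminus P_\xi\to\Sigma\subset\CC^n$ is bounded by $M$, so it extends holomorphically to $\DD$ with the same bound. Near $t=0$ it equals $g(t\xi)=\sum g_d(\xi)t^d$. Cauchy's estimate gives $|g_d(\xi)|\leq M$. Since regular vectors are dense in the sphere,
\begin{equation*}
|g_d(w)|\leq M|w|^d,\quad w\in\CC^n.
\end{equation*}
Hence $g$ extends to a holomorphic map $\BB^n\to\CC^n$. By the identity theorem, $g\circ f$ is the identity of $\Omega$. This proves the first assertion.

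In particular, every $\xi$ is regular. By Lemma \ref{Lemma3}, the relatively closed set $E$ meets every complex line through $0$ in a polar set. Let $e\in E$. Then $e\neq0$, and we may assume that $e_1\neq0$. Near $e$ we use the coordinates
\begin{equation*}
w'=(w_2/w_1,\cdots,w_n/w_1),\quad t=w_1,
\end{equation*}
in which these lines are the sets $\{w'=\text{const}\}$. A polar set has zero length, so there is an arbitrarily small disc $\Delta$ centered at $e_1$ such that $\{w'(e)\}\times\pd\Delta$ misses $E$. Then $\overline U\times\pd\Delta$ misses $E$ for a small polydisc $U$ centered at $w'(e)$. The set $(U\times\Delta)\setminus E$ is pseudoconvex because $f(\Omega)$ is. By Theorem \ref{Thm:Sad}, $E$ is pluripolar near $e$. Thus $E$ is locally pluripolar, and hence pluripolar by Josefson's theorem.
\end{proof}

The proof of Theorem \ref{Thm:Trace} is complete.

\begin{proof}[Proof of Theorem \ref{Thm:Lu}]
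For $m=1$, \eqref{Eq:Chain} says that $\sqrt2\,|Xf(z_0)|\leq B_\Omega(z_0;X)$ whenever $f\in\calO(\Omega,\DD)$ and $f(z_0)=0$. This is \eqref{Eq:Sharp}. Equality holds for $\Omega=\DD^n$ and $X=(1,0,\cdots,0)$.

Let $n=1$. By Montel's theorem, the supremum defining $C_\Omega(z_0;X)$ is attained by some $f$. If equality holds in \eqref{Eq:Sharp}, then this $f$ gives equality in \eqref{Eq:Trace} at $z_0$, and Theorem \ref{Thm:Trace} applies. Conversely, removing a closed polar set from $\DD$ changes neither metric.
\end{proof}

\section{Proof of Theorem \ref{Thm:Kernel}}\label{Sec4}

We first reduce to smooth data. Exhaust $\Omega$ by smoothly bounded pseudoconvex domains $D_\nu\Subset D_{\nu+1}$, and choose smooth plurisubharmonic functions $\varphi_\nu$ near $\overline{D_\nu}$ decreasing to $\varphi$. Let $\ell$ be a finite linear combination of point evaluations. Its norm on $A^2(D_\nu;e^{-\varphi_\nu})$ decreases with $\nu$, and is at least its norm on $A^2(\Omega;e^{-\varphi})$. Montel's theorem and Fatou's lemma, applied to the extremal functions, show that the latter norm is the limit. By polarization, the reproducing kernels converge pointwise.

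We may therefore assume that $\Omega$ and $\varphi$ are as in Section \ref{Sec:MKH}, with $\varphi$ plurisubharmonic, and that $f$ and $h$ map a neighborhood of $\overline\Omega$ holomorphically into the open balls.

Let $K$ be the weighted Bergman kernel and $P$ the orthogonal projection onto $A^2(\Omega;e^{-\varphi})$. If $g=\sum c_iK(\cdot,z_i)$ and $v$ is a bounded holomorphic function, then $P(\bar vg)=\sum c_i\overline{v(z_i)}K(\cdot,z_i)$, and hence
\begin{equation*}
\|P(\bar vg)\|^2=\sum_{i,j}c_i\overline{c_j}\,v(z_j)\overline{v(z_i)}K(z_j,z_i).
\end{equation*}
So it suffices to prove that every $g\in A^2(\Omega;e^{-\varphi})$ satisfies
\begin{equation}\label{Eq:Goal}
\sum_a\|P(\bar f_ag)\|^2+\sum_b\|P(\bar h_bg)\|^2\leq\|g\|^2+\sum_{a,b}\|P(\bar f_a\bar h_bg)\|^2.
\end{equation}
Here and below, $1\leq a\leq m$ and $1\leq b\leq l$.

We encode the signs in an indefinite Hermitian form. Equip $\CC^{1+m}$, with basis $e_0,\cdots,e_m$, with the form $x_0\overline{y_0}-\sum_ax_a\overline{y_a}$, and do the same for $\CC^{1+l}$. Let $[\cdot,\cdot]$ be the product form on $\VV=\CC^{1+m}\otimes\CC^{1+l}$. For $x\in\VV$, let $x^+$ consist of the components $x_{00}$ and $x_{ab}$, and let $x^-$ consist of the components $x_{a0}$ and $x_{0b}$. Then $[x,x]=|x^+|^2-|x^-|^2$. For a $\VV$-valued function or form $x$, put
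\begin{equation*}
Q(x)=\|x^+\|^2-\|x^-\|^2.
\end{equation*}
The operators $P$, $\db$ and $\db^*$ act componentwise. Define
\begin{equation*}
W=(1,\bar f)\otimes(1,\bar h)\quad\text{and}\quad V_{ab}=(f_ae_0+e_a)\otimes(h_be_0+e_b).
\end{equation*}
Then $W$ is antiholomorphic, each $V_{ab}$ is holomorphic, and \eqref{Eq:Goal} becomes
\begin{equation*}
Q(P(gW))\geq0.
\end{equation*}

\begin{lemma}\label{Lemma:Alg}
At each point of $\overline\Omega$, the form $[\cdot,\cdot]$ is positive definite on the span of the $V_{ab}$. Moreover,
\begin{equation*}
[W,W]>0,\quad[V_{ab},W]=0,\quad\Big[\frac{\pd V_{ab}}{\pd z_j},W\Big]=0.
\end{equation*}
\end{lemma}

\begin{proof}
The vector $(1,\bar f)$ has square $1-|f|^2>0$. The vectors $f_ae_0+e_a$ form a basis of its orthogonal complement, which is negative definite. The same holds for $h$. The tensor product of two negative definite forms is positive definite, and $[W,W]=(1-|f|^2)(1-|h|^2)$. Finally, both factors of $V_{ab}$ are orthogonal to the corresponding factors of $W$. In each of the two terms of $\pd V_{ab}/\pd z_j$, one of these factors is not differentiated.
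\end{proof}

\begin{lemma}\label{Lemma:Pos}
Let $q^{ab}\in\Dom\db^*$ be $\db$-closed $(0,1)$-forms, and let $\alpha=\sum V_{ab}\,q^{ab}$. Then $Q(vW+\db^*\alpha)\geq0$ for every function $v\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Leibniz}, the value of $\db^*\alpha$ at almost every point is a linear combination of the $V_{ab}$ and their first derivatives. Lemma \ref{Lemma:Alg} gives $[\db^*\alpha,W]=0$, and so
\begin{equation*}
Q(vW+\db^*\alpha)=Q(vW)+Q(\db^*\alpha)\geq Q(\db^*\alpha).
\end{equation*}

Suppose for the moment that $q^{ab}\in C^1(\overline\Omega)\cap\Dom\db^*$, without requiring $\db q^{ab}=0$. Write $\alpha=\sum\alpha_jd\bar z_j$. We apply \eqref{Eq:MKH} to each component of $\alpha$ and add the identities with the signs of $[\cdot,\cdot]$:
\begin{align*}
Q(\db^*\alpha)+Q(\db\alpha)={}&\sum_{j,k}\int_\Omega\Big(\Big[\frac{\pd\alpha_j}{\pd\bar z_k},\frac{\pd\alpha_j}{\pd\bar z_k}\Big]+\varphi_{j\bar k}[\alpha_j,\alpha_k]\Big)e^{-\varphi}d\lambda\\
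&+\sum_{j,k}\int_{\pd\Omega}\rho_{j\bar k}[\alpha_j,\alpha_k]e^{-\varphi}dS.
\end{align*}
Since the $V_{ab}$ are holomorphic, both $\alpha_j$ and $\pd\alpha_j/\pd\bar z_k$ lie in their span, where the form is positive definite. Thus the derivative terms are non-negative. At a given point, expand the $\alpha_j$ in an orthonormal basis of this span. The other two sums then become sums of values of the Levi forms of $\varphi$ and $\rho$, the latter on complex tangent vectors. They are non-negative as well. Hence
\begin{equation*}
Q(\db^*\alpha)+Q(\db\alpha)\geq0.
\end{equation*}
The left side is continuous in the graph norms of the $q^{ab}$. By density, the inequality holds for all $q^{ab}\in\Dom\db\cap\Dom\db^*$. If the $q^{ab}$ are $\db$-closed, then $\db\alpha=0$, and we get $Q(\db^*\alpha)\geq0$.
\end{proof}

\begin{remark}
For $m=l=1$, the identity in this proof is a twisted Bochner-Kodaira identity of the kind introduced by Ohsawa-Takegoshi \cite{OT}, with twisting factor $(1-|f|^2)(1-|h|^2)$.
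\end{remark}

\begin{lemma}\label{Lemma:Rep}
For every $g\in A^2(\Omega;e^{-\varphi})$, there is a function $x=vW+\db^*\alpha$ as in Lemma \ref{Lemma:Pos} such that $Px=P(gW)$ and $x^+$ is holomorphic.
\end{lemma}

\begin{proof}
The range of $\db^*$ is the orthogonal complement of the Bergman space. So there are $(0,1)$-forms $\beta^{ab}\in\Dom\db^*$ with
\begin{equation*}
\db^*\beta^{ab}=P(\bar f_a\bar h_bg)-\bar f_a\bar h_bg.
\end{equation*}
For a family $q=(q^{ab})$ of $L^2$ forms of type $(0,1)$, put
\begin{equation*}
(Aq)^{ab}=q^{ab}-\bar f_a\bar h_b\sum_{c,d}f_ch_d\,q^{cd}.
\end{equation*}
The matrix $A$ is Hermitian and smooth on $\overline\Omega$, and its eigenvalues are at least $1-|f|^2|h|^2>0$.

Let $Z$ be the closed subspace of $\db$-closed families. The Riesz representation theorem for the inner product $\inner{A\,\cdot,\cdot}$ on $Z$ gives $q\in Z$ with $Aq-\beta\perp Z$. As $Z$ contains the range of $\db$, we have $Aq-\beta\in\ker\db^*$. Therefore $Aq\in\Dom\db^*$ and $\db^*(Aq)=\db^*\beta$. Multiplying by the smooth matrix $A^{-1}$, we see that $q^{ab}\in\Dom\db^*$.

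Now set
\begin{equation*}
\alpha=\sum V_{ab}\,q^{ab},\quad\sigma=-\sum f_ah_b\,q^{ab},\quad x=gW+\db^*(W\sigma+\alpha).
\end{equation*}
Since $P\db^*=0$, we have $Px=P(gW)$. Since $W$ is antiholomorphic, \eqref{Eq:Leibniz} gives $x=(g+\db^*\sigma)W+\db^*\alpha$, which has the required form. Finally,
\begin{align*}
x_{00}&=g+\db^*\Big(\sigma+\sum f_ah_b\,q^{ab}\Big)=g,\\
x_{ab}&=\bar f_a\bar h_bg+\db^*(Aq)^{ab}=P(\bar f_a\bar h_bg).
\end{align*}
Thus $x^+$ is holomorphic.
\end{proof}

For this $x$, we have $Px^+=x^+$ and $\|Px^-\|\leq\|x^-\|$. By Lemma \ref{Lemma:Pos},
\begin{equation*}
Q(P(gW))=Q(Px)\geq Q(x)\geq0.
\end{equation*}
This proves \eqref{Eq:Goal}, and with it Theorem \ref{Thm:Kernel}.

\begin{proof}[Proof of Corollary \ref{Cor:Kernel}]
For $f\in\calO(\Omega,\DD)$, the kernel
\begin{equation*}
L(z,w)=\big(1-f(z)\overline{f(w)}\big)^2K(z,w)
\end{equation*}
is positive semidefinite.

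(1) If $f(w)=0$, then $|L(z,w)|^2\leq L(z,z)L(w,w)$ reads
\begin{equation*}
|K(z,w)|\leq(1-|f(z)|^2)\sqrt{K(z,z)K(w,w)}.
\end{equation*}
It remains to take the infimum over $f$.

(2) Here $\varphi=0$. By real analyticity, $\tr_{\omega_\Omega}f^*\omega_\DD=1$ on all of $\Omega$. As $f^*\omega_\DD$ has rank at most one, the form
\begin{equation*}
\theta=\omega_\Omega-f^*\omega_\DD=i\pd\db\log L(z,z)
\end{equation*}
has a one-dimensional null space at every point. Write $L(z,z)=\sum|s_j(z)|^2$, where the holomorphic functions $s_j$ form an orthonormal basis of the Hilbert space with reproducing kernel $L$. Where $s_k\neq0$, the null space of $\theta$ is the common kernel of the holomorphic forms $d(s_j/s_k)$. So the null spaces form a holomorphic line bundle, on which $\omega_\Omega=f^*\omega_\DD$. This bundle has a unique holomorphic section $Y$ with $Yf=1$, and
\begin{equation*}
B_\Omega(z;Y)=\frac{\sqrt2}{1-|f(z)|^2}.
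\end{equation*}

For $(t,z)\in\DD\times\Omega$, solve $\gamma'(s)=(t-f(z))Y(\gamma(s))$ with $\gamma(0)=z$. For $0\leq s\leq1$, the point $f(\gamma(s))$ moves along the segment from $f(z)$ to $t$, so $\gamma$ has bounded Bergman speed. By completeness, $\Phi(t,z)=\gamma(1)$ is defined, and it is holomorphic in $(t,z)$. The restriction $\Phi:\DD\times f^{-1}(0)\to\Omega$ has the holomorphic inverse $z\mapsto(f(z),\Phi(0,z))$.
\end{proof}

\section{Proof of Theorem \ref{Thm:p}}\label{Sec5}

We reduce to a weighted $L^2$ problem by H\"older's inequality, as in \cite[Section 5]{Xu26}. Fix $z_0\in\Omega$. By Montel's theorem, there is $F\in\calO(\Omega)$ with $F(z_0)=1$ and $\|F\|_p=m_p(z_0)$. The function $\varphi=(2-p)\log|F|$ is plurisubharmonic. For any $g\in\calO(\Omega)$ with $g(z_0)=1$,
\begin{equation*}
\int_\Omega|F|^pd\lambda\leq\int_\Omega|g|^pd\lambda\leq\Big(\int_\Omega|g|^2e^{-\varphi}d\lambda\Big)^{\frac p2}\Big(\int_\Omega|F|^pd\lambda\Big)^{1-\frac p2}.
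\end{equation*}
Hence
\begin{equation*}
\int_\Omega|g|^2e^{-\varphi}d\lambda\geq\int_\Omega|F|^pd\lambda=\int_\Omega|F|^2e^{-\varphi}d\lambda.
\end{equation*}
So $F$ is the minimizer on $\Omega$ for the weight $\varphi$, and the measure \eqref{Eq:mu} is $\mu=|F|^pd\lambda/\|F\|_p^p$.

Let $f\in\calO(\Omega,\DD)$ be nonconstant with $f(z_0)=0$. We test the definition of $B_{\Omega,p}$ with $fF$ and apply Lemma \ref{Lemma:Moment}:
\begin{equation*}
B_{\Omega,p}(z_0;X)\geq\frac{\|F\|_p}{\|fF\|_p}|Xf(z_0)|=\frac{|Xf(z_0)|}{(\int_\Omega|f|^pd\mu)^{1/p}}\geq\Big(1+\frac p2\Big)^{1/p}|Xf(z_0)|.
\end{equation*}
Taking the supremum over $f$ proves the inequality.

To see that it is optimal, let $\Omega=\DD^n$ and $X=(1,0,\cdots,0)$. Then $C_\Omega(0;X)=1$ and $m_p(0)^p=\pi^n$. Let $g\in\calO(\DD^n)$ with $g(0)=0$. We use the sub-mean value inequality first in the variables $z_2,\cdots,z_n$, and then for $|g(t,0,\cdots,0)/t|^p$ on circles. This gives
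\begin{equation*}
\|g\|_p^p\geq\pi^{n-1}\int_\DD|g(t,0,\cdots,0)|^pd\lambda\geq\frac{2\pi^n}{p+2}|Xg(0)|^p.
\end{equation*}
Thus $B_{\Omega,p}(0;X)\leq(1+p/2)^{1/p}$, and Theorem \ref{Thm:p} is proved.

\end{document}
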